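\documentclass[11pt,reqno]{amsart}

\usepackage{amsthm,amssymb,amsmath,hyperref}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[Supercritical phase transitions over number fields]{Supercritical phase transitions on right regular C*-algebras of $ax+b$-semigroups over number fields}
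\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L55; Secondary 11R04, 11N36, 37A44.}

\begin{abstract}
We classify the KMS$_\beta$ states, for $0<\beta\leq 1$, on the right regular C*-algebra of the $ax+b$-semigroup over the ring of integers of an arbitrary number field. Apart from one exceptional state, the extremal states correspond to pairs consisting of a non-zero ideal and a character of the group of units congruent to $1$ modulo that ideal. All of them are of type III$_1$. More generally, we obtain a complete classification for every congruence monoid acting on every countable module. This extends the theorem of Laca and Schulz for the rational numbers. As an application, we show that the extremal subconformal measures on a compact metrizable abelian group correspond to its closed monothetic subgroups.
\end{abstract}

\maketitle

\setlength{\parindent}{0cm} \setlength{\parskip}{0.3cm}

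\section{Introduction}

Let $K$ be a number field and $R$ its ring of integers. The semigroup $R\rtimes R^\times$ has a left and a right regular C*-algebra, and the norm on $K$ defines a time evolution on each of them. The equilibrium states of the left algebra are well understood. Following the work of Laca and Raeburn over $\QQ$ \cite{LR}, they were computed by Cuntz, Deninger, and Laca \cite{CDL}, and Bruce \cite{Bru2} extended the computation to semigroups whose multiplicative part is a congruence monoid. At each inverse temperature in the critical interval these systems have exactly one KMS state, and it is of type III$_1$, see \cite{LN,Nesh2,Bru2}.

The right algebra behaves differently. For $K=\QQ$, an Huef, Laca, and Raeburn described its KMS$_\beta$ states for $\beta>1$ \cite{aHLR}. The \emph{supercritical} range $0<\beta\leq1$ was settled by Laca and Schulz \cite{LS}, who found that uniqueness fails at every such $\beta$: the extremal states are indexed by $\NN^\times\cup\{\infty\}$. They also treated the variants in which the additive group $\ZZ$ is replaced by $\ZZ/n\ZZ$ or $\QQ/\ZZ$. As far as we know, the supercritical classification has remained open for every other number field. Two new features appear there. Ideals need not be principal, so the semigroup need not have least common multiples. Moreover, the unit group is usually infinite, and at low temperature every invariant measure for its action on the torus dual to $R$ produces KMS states. Listing these measures is a form of Furstenberg's problem, see \cite{LW}.

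The main result of this paper, Theorem~\ref{thm:main}, is an explicit and unconditional classification in the supercritical range. For the full $ax+b$-semigroup it says the following, see Theorem~\ref{thm:ring}. For each $\beta\in(0,1]$, the KMS$_\beta$ states form a Bauer simplex whose extreme boundary is the one-point compactification of
\[
\bigsqcup_{0\neq\fn\subseteq R}\operatorname{Hom}\big(\{u\in R^*: u\equiv1 \bmod \fn\},\TT\big),
\]
where $\fn$ runs through the non-zero ideals of $R$. Every extremal state generates the injective factor of type III$_1$. In particular, neither the class group nor the exotic invariant measures of the unit group play any role at these temperatures.

We prove the theorem for the semigroups $M\rtimes R_{\fm,\Gamma}$, where $R_{\fm,\Gamma}$ is any congruence monoid and $M$ is any countable $R$-module. The extremal states are then described by a saturated submodule of $M$, an orbit of locally finite characters of that submodule, and a character of a group of units. The case $M=0$ is \cite[Theorem~6.2(iii)]{Bru2}, and the cases $K=\QQ$ with $M=\ZZ$, $\ZZ/n\ZZ$, $\QQ/\ZZ$ are the three supercritical classifications in \cite{LS}. For $K=\QQ$ and general $M$ we obtain a measure rigidity theorem on compact abelian groups, which generalizes the result of \cite{LS} for the circle.

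Our starting point is the idea behind \cite{Bru2}: at high temperature, both uniqueness and type are governed by the distribution of prime ideals among generalized ideal classes. Bruce's uniqueness theorem, which he derives from the behaviour of $L$-functions at $1$, tells us that divisibility by distinct primes gives independent events in every supercritical state. Bessel's inequality then shows that the state is almost unchanged under multiplication by most prime elements. This step is a version of the dual Tur\'an--Kubilius inequality \cite[Chapter~4]{Ell}, used here in the spirit of \cite{Kat}. We apply it three times. Primes in arbitrary ray classes force a profinite symmetry. Pairs of primes with a prescribed ratio of norms give the type, as they do in \cite{Nesh1} and \cite[Section~4]{Bru2}. Finally, a sieve bound yields a version of Wiener's lemma along prime elements, which removes all continuous measures other than Haar measures. The idea of eliminating non-atomic measures by a multiplicative form of Wiener's lemma is due to Laca and Schulz, although their lemma and the way it is applied differ from ours.

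Section~\ref{sec:prelim} collects the number-theoretic input and defines the C*-algebras. In Section~\ref{sec:eq} we state the phase transition theorem and prove its parameterization statements. The type is computed in Section~\ref{sec:type}. Section~\ref{sec:ring} treats the full $ax+b$-semigroup, and Section~\ref{sec:groups} treats subconformal measures on compact abelian groups.

\section{Preliminaries}\label{sec:prelim}

We write $B^\vee$ for the Pontryagin dual of a discrete abelian group $B$. Tensor products are taken over $R$. We use freely that torsion-free $R$-modules are flat.

\subsection{Congruence monoids and prime elements}
Let $K$ be a number field of degree $d$, let $\fm=\fm_\infty\fm_0$ be a modulus for $K$, and let $\Gamma$ be a subgroup of $(R/\fm)^*=\prod_{w\mid\fm_\infty}\{\pm1\}\times(R/\fm_0)^*$. An element $k\in K^\times$ coprime to $\fm_0$ has a residue $[k]_\fm\in(R/\fm)^*$, which records its signs at $\fm_\infty$ and its class modulo $\fm_0$. Put
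\[
G:=K_{\fm,\Gamma}=\{k:[k]_\fm\in\Gamma\},\qquad S:=R_{\fm,\Gamma}=G\cap R,\qquad S^*:=G\cap R^*.
\]
Then $S$ is a \emph{congruence monoid} and $G=S^{-1}S$, see \cite{Bru1}. Let $\cP$ be the set of non-zero prime ideals not dividing $\fm_0$. Let $\cI_\fm$ be the group of fractional ideals coprime to $\fm_0$, and $\cI_\fm^+$ the set of integral ideals in it. The quotient $\cI_\fm/i(G)$ by the principal ideals generated by elements of $G$ is finite. We write $N$ for the absolute norm, and $N(k):=N(kR)$.

By the Chinese remainder theorem, $S$ contains elements with arbitrarily prescribed non-negative valuations at finitely many primes of $\cP$. We refer to this fact as \emph{approximation}. It implies that $S^{-1}R=\{r\in K:v_\fp(r)\geq0\text{ for }\fp\mid\fm_0\}$.

Let $\hat R=\prod_\fp R_\fp$ be the profinite completion of $R$, viewed inside the finite adeles. Let $\bar S$ be the set of $s\in\hat R$ whose class modulo $\fm_0$ lies in the image of $\Gamma$ in $(R/\fm_0)^*$. Then $S\subseteq\bar S$, and $W:=\bar S\cap\hat R^*$ is a compact group. We fix a $\ZZ$-basis of $R$ and let $\|\cdot\|$ be the associated maximum norm.

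\begin{lemma}\label{lem:primes}
For every $w\in W$ and every non-zero ideal $\fn\subseteq R$, there are a set $Q=Q(w,\fn)\subseteq S$ and constants $c,C>0$ such that:
\begin{enumerate}[\upshape(a)]
\item the ideals $qR$, $q\in Q$, are distinct primes in $\cP$;
\item $q\equiv w\bmod\fn\hat R$ and $\|q\|\leq CN(q)^{1/d}$ for all $q\in Q$;
\item $|\{q\in Q:N(q)\leq T\}|\sim cT/\log T$ as $T\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\fm_0\mid\fn$. Choose a non-zero $b\in R$ with $b\equiv w\bmod\fn\hat R$ and with signs at $\fm_\infty$ such that $[b]_\fm\in\Gamma$. Each prime ideal in the ray class of $bR$ modulo $\fm_\infty\fn$ has a generator $q$ that is congruent to $b$ modulo $\fn$ and has the same signs as $b$ at $\fm_\infty$. In particular, $q\in S$. We are free to multiply $q$ by units in the ray modulo $\fm_\infty\fn$, and these have finite index in $R^*$. By Dirichlet's unit theorem we can therefore arrange that all conjugates of $q$ are $O(N(q)^{1/d})$. Choose one such generator for each prime in the class. Part (c) is the prime ideal theorem for ray classes \cite[Chapter~7]{Nar}.
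\end{proof}

For such a set $Q$ and $\delta>0$, let $Q_{\delta,j}:=\{q\in Q:j\delta<\log N(q)\leq(j+1)\delta\}$. By (c),
\begin{equation}\label{eq:window}
|Q_{\delta,j}|\sim c_\delta\, e^{j\delta}/j\quad\text{as }j\to\infty
\end{equation}
for some $c_\delta>0$. In particular, $\sum_{q\in Q}N(q)^{-1}=\infty$. For large $j$, write $\Av_{\delta,j}F$ for the mean of a function $F$ over $Q_{\delta,j}$. If $F\geq0$, then \eqref{eq:window} gives
\begin{equation}\label{eq:sum}
\sum_{q\in Q}\frac{F(q)}{N(q)}<\infty\quad\Longrightarrow\quad\sum_{j}\frac1j\Av_{\delta,j}F<\infty.
\end{equation}

\subsection{Measures on supernatural ideals}
Let $\Omega:=\prod_{\fp\in\cP}\{0,1,\dots,\infty\}$. For $\omega\in\Omega$ we set $\omega_\fp:=0$ when $\fp\mid\fm_0$. The vector of valuations of an element or ideal $a$ is denoted by $v(a)$. For $\beta>0$, let $\nu_\beta$ be the probability measure on $\Omega$ under which the coordinates are independent and $\nu_\beta(\omega_\fp\geq n)=N(\fp)^{-n\beta}$. It satisfies
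\begin{equation}\label{eq:base}
\nu(v(a)+Z)=N(a)^{-\beta}\nu(Z)\quad\text{for $a\in S$ and Borel sets }Z\subseteq\Omega.
\end{equation}

\begin{theorem}[{Bruce \cite[Theorem~3.9 and Lemma~3.13]{Bru2}}]\label{thm:bruce}
Let $\nu$ be a probability measure on $\Omega$ satisfying \eqref{eq:base}. If $\beta\in(0,1]$, then $\nu=\nu_\beta$. If $\beta>1$, then $\nu$ is concentrated on $\{v(\fa):\fa\in\cI_\fm^+\}$.
\end{theorem}

Fix a uniformizer $\varpi_\fp$ at each prime and put $\varpi^\omega:=(\varpi_\fp^{\omega_\fp})_\fp$, where $\varpi_\fp^\infty=0$. Every $s\in\bar S$ lies in $W\varpi^{v(s)}$. Let $m_\beta$ be the image of the product of the Haar probability measure on $W$ and $\nu_\beta$ under the map $(w,\omega)\mapsto w\varpi^\omega$. This is the analogue on $\bar S$ of the measure of Bost and Connes \cite{BC}. By \eqref{eq:base}, $m_\beta(aZ)=N(a)^{-\beta}m_\beta(Z)$ for $a\in S$ and Borel sets $Z\subseteq\bar S$.

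\subsection{The right regular C*-algebras}
Let $M$ be a countable $R$-module. The opposite of the semigroup $M\rtimes S$ is the set $S\times M$ with the product
\[
(a,z)(b,z')=(ab,bz+z').
\]
We denote it by $S\ltimes M$. It is left cancellative, so left multiplication by $(a,z)$ defines an isometry $\lambda_{(a,z)}$ on $\ell^2(S\times M)$. The C*-algebra $C_\lambda^*(S\ltimes M)$ generated by these isometries is the right regular C*-algebra of $M\rtimes S$. The diagonal unitaries $\varepsilon_{(b,z)}\mapsto N(b)^{it}\varepsilon_{(b,z)}$ implement a time evolution $\sigma$ on it, with
\[
\sigma_t(\lambda_{(a,z)})=N(a)^{it}\lambda_{(a,z)}.
\]

\section{Equilibrium states}\label{sec:eq}

\subsection{The phase transition theorem}
For $\beta\in\RR$, a \emph{KMS$_\beta$ state} is a $\sigma$-invariant state $\phi$ such that $\phi(T_1T_2)=\phi(T_2\sigma_{i\beta}(T_1))$ for all analytic elements $T_1,T_2$. These states form a Choquet simplex \cite[Theorem~5.3.30]{BR}, so it is enough to describe the extremal ones.

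Call a submodule $M_0\subseteq M$ \emph{saturated} if $M/M_0$ is torsion-free. Call a character $x\in M_0^\vee$ \emph{locally finite} if, for each $z\in M_0$, the character $c\mapsto x(cz)$ of $R$ has finite order. That character then extends continuously to $\hat R$, and we write $x(sz)$ for its value at $s\in\hat R$. The formula $(sx)(z):=x(sz)$ defines an action of $\hat R$ on the locally finite characters. Let
\[
\Lambda:=\{(M_0,Wx):M_0\subseteq M\text{ saturated},\ x\in M_0^\vee\text{ locally finite}\}.
\]
For $\alpha=(M_0,Wx)\in\Lambda$, put
\[
S^*_\alpha:=\begin{cases}\{u\in S^*:ux=x\}&\text{if }M_0=M,\\ \{1\}&\text{if }M_0\neq M.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $S=R_{\fm,\Gamma}$ be a congruence monoid in a number field $K$, and let $M$ be a countable $R$-module. The KMS states of $(C_\lambda^*(S\ltimes M),\RR,\sigma)$ are as follows.
\begin{enumerate}[\upshape(i)]
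\item If $\beta<0$, there are none. If $\beta=0$, they correspond to the tracial states of $C^*(S^{-1}M\rtimes G)$ that vanish on all group elements $(z,k)$ with $N(k)\neq1$.
\item If $\beta\in(0,1]$, there is a bijection $(\alpha,\psi)\mapsto\phi_{\beta,\alpha,\psi}$ from the set of pairs with $\alpha=(M_0,Wx)\in\Lambda$ and $\psi\in(S_\alpha^*)^\vee$ onto the set of extremal KMS$_\beta$ states. It satisfies
\[
\phi_{\beta,\alpha,\psi}(\lambda_{(a,z)})=\begin{cases}\psi(a)\int_{\bar S}x(sz)\,dm_\beta(s)&\text{if $a\in S_\alpha^*$ and }z\in M_0,\\0&\text{otherwise.}\end{cases}
\]
The GNS representation of each $\phi_{\beta,\alpha,\psi}$ generates the injective factor of type III$_1$ with separable predual.
\item If $\beta>1$, the KMS$_\beta$ states are in affine bijection with the tracial states of
\[
\bigoplus_{\fk\in\cI_\fm/i(G)}C^*\big((\fa_\fk^{-1}\otimes M)\rtimes S^*\big),
\]
where $\fa_\fk$ is any integral ideal in the class $\fk$.
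\end{enumerate}
\end{theorem}

\begin{remark}
(a) The substance of the theorem is part (ii). The values of $\phi_{\beta,\alpha,\psi}$ on a set with dense linear span are given in \eqref{eq:state} and \eqref{eq:moments}. Parts (i) and (iii) follow from standard arguments, as in \cite{Nesh2,Bru2}, and are included to complete the phase diagram.

(b) Part (iii) is only a reduction to traces. For $M=R$ and $K$ real quadratic, it already involves all invariant measures of a hyperbolic toral automorphism. For larger unit rank it leads to the problem studied in \cite{LW}, on which we make no claim.
\end{remark}

The parameterizations are proved in the rest of this section, and the statement about type in Section~\ref{sec:type}.

\subsection{Preliminaries for the proof}

\subsubsection{A groupoid model}
The $R$-modules $L$ with $R\subseteq L\subseteq S^{-1}R$ are exactly the modules
\[
\{r\in K:v_\fp(r)\geq-\omega_\fp\text{ for all }\fp\},\qquad\omega\in\Omega.
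\]
Let $Y$ be the set of functions $y:K\times M\to\TT\cup\{0\}$ for which there is such a module $L_y$ with the following two properties:
\begin{itemize}
\item $y(r,z)\neq0$ if and only if $r\in L_y$;
\item on $L_y\times M$, the function $y$ is a character in each variable, and $y(cr,z)=y(r,cz)$ for $c\in R$.
\end{itemize}
In other words, a point of $Y$ is a module $L$ together with a character of $L\otimes M$. Write $\omega(y)\in\Omega$ for the point corresponding to $L_y$. With pointwise convergence, $Y$ is compact and metrizable, and $y\mapsto\omega(y)$ is continuous.

For $\fa\in\cI_\fm^+$ and $\xi=\sum_ir_i\otimes z_i\in\fa^{-1}\otimes M$, define $e_{\fa,\xi}\in C(Y)$ by
\[
e_{\fa,\xi}(y):=\begin{cases}\prod_iy(r_i,z_i)&\text{if }\fa^{-1}\subseteq L_y,\\0&\text{otherwise.}\end{cases}
\]
We have $\overline{e_{\fa,\xi}}=e_{\fa,-\xi}$ and $e_{\fa,\xi}e_{\fb,\xi'}=e_{\fa\cap\fb,\xi+\xi'}$, where $\xi$ and $\xi'$ are mapped into $(\fa\cap\fb)^{-1}\otimes M$. Every non-zero coordinate function on $Y$ is of this form. Hence the functions $e_{\fa,\xi}$ span a dense $*$-subalgebra of $C(Y)$.

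The group $G$ acts on functions on $K\times M$ by $(ky)(r,z):=y(kr,z)$. For $y\in Y$, we have $ky\in Y$ if and only if $k\in L_y$. In that case $L_{ky}=k^{-1}L_y$ and $\omega(ky)=v(k)+\omega(y)$. In particular, for $a\in S$ the set $aY=\{y:\omega(y)\geq v(a)\}$ is clopen in $Y$, and
\begin{equation}\label{eq:shift}
e_{\fa,\xi}(ay)=e_{\fa,a\xi}(y)\quad\text{if $a\in S$ is coprime to }\fa.
\end{equation}
Give $\tilde Y:=\bigcup_{a\in S}a^{-1}Y$ the inductive limit topology. It is a locally compact $G$-space in which $Y$ is compact and open. Let
\[
\cG:=\{(k,y)\in G\times Y:k\in L_y\}
\]
be the reduction of $G\ltimes\tilde Y$ to $Y$. Since $G$ is abelian, the full and reduced C*-algebras of $\cG$ coincide. They equal the corner $1_Y(C_0(\tilde Y)\rtimes G)1_Y$, which is nuclear. Let $V_k\in C_c(\cG)$ be the indicator function of $\{(k,y):k\in L_y\}$. The elements $V_kf$, with $k\in G$ and $f\in C(Y)$, span $C_c(\cG)$.

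\begin{proposition}\label{prop:model}
There is an isomorphism $C^*(\cG)\cong C_\lambda^*(S\ltimes M)$ that sends $V_ae_{R,z}$ to $\lambda_{(a,z)}$ for $a\in S$ and $z\in M$. Under it, $\sigma$ is the time evolution defined by the cocycle $(k,y)\mapsto\log N(k)$.
\end{proposition}
\begin{proof}
We first check that the elements $V_a$ and $e_{R,z}$ generate $C^*(\cG)$. For $k=a/b$ with $a,b\in S$ we have $V_k=V_b^*V_a$, and $V_k^*e_{R,z}V_k$ is the function $y\mapsto y(k,z)$. So it suffices to show that these functions separate the points of $Y$. Given $\fp\in\cP$ and $n\geq1$, use approximation to choose $b\in S$ with $v_\fp(b)=n$, and then $a\in S$ that is coprime to $\fp$ and has the same valuation as $b$ at every other prime dividing $b$. Then $R+R\frac ab=\fp^{-n}$. It follows that $L_y$ is generated as an $R$-module by $L_y\cap G$. Hence $y$ is determined by its restriction to $G\times M$, as required.

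For $x\in M^\vee$, let $y_x\in Y$ be the point with $L_{y_x}=R$ and $y_x(c,z)=x(cz)$ for $c\in R$. As $G\cap R=S$, the regular representation $\rho_x$ of $C^*(\cG)$ at $y_x$ acts on $\ell^2(S)$, and
\[
\rho_x(V_a)\varepsilon_b=\varepsilon_{ab},\qquad\rho_x(e_{R,z})\varepsilon_b=x(bz)\varepsilon_b.
\]
The Fourier transform on $M$ therefore identifies $\rho:=\int^\oplus_{M^\vee}\rho_x\,dx$ with a representation on $\ell^2(S\times M)$ that sends $V_ae_{R,z}$ to $\lambda_{(a,z)}$. Its image is $C_\lambda^*(S\ltimes M)$, and it intertwines the time evolutions.

Let $E:C^*(\cG)\to C(Y)$ be the canonical faithful expectation. Since $\langle\rho_x(T)\varepsilon_b,\varepsilon_b\rangle=E(T)(by_x)$ is continuous in $x$, injectivity of $\rho$ will follow once we know that the points $by_x$ are dense in $Y$.

Fix $y\in Y$ and finitely many pairs $(r_i,z_i)\in K\times M$. Let $M'$ be the submodule generated by the $z_i$, and let $\ft\neq0$ be the annihilator of its torsion submodule. Let $F\subseteq\cP$ be a finite set containing the primes of $\cP$ that divide $\ft$ or the denominator of some $r_i$. Take $n$ large and choose $b\in S$ with $v_\fp(b)=\min(\omega_\fp(y),n)$ for $\fp\in F$. Write $bR=\fa\fc$, with $\fa$ supported on $F$ and $\fc$ coprime to $F$. Then $\fa^{-1}\subseteq L_y$, and the conditions $r_i\in L_y$, $r_i\in\fa^{-1}$, and $r_i\in b^{-1}R$ are equivalent.

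The kernel of $\fa^{-1}\otimes M\to b^{-1}R\otimes M$ is annihilated by $\fc$, because multiplication by any element of $\fc$ factors through this map. The torsion of $\fa^{-1}\otimes M'$ is annihilated by $\ft$, which is coprime to $\fc$. So $\fa^{-1}\otimes M'$ embeds in $b^{-1}R\otimes M$, and the character that $y$ defines on the former extends to the latter. This gives $y'\in Y$ with $L_{y'}=b^{-1}R$ that agrees with $y$ at every $(r_i,z_i)$. Finally, $y'=by_x$ for some $x$.
\end{proof}

From now on we identify $C_\lambda^*(S\ltimes M)$ with $C^*(\cG)$.

\subsubsection{Conformal measures on $Y$}
Call a probability measure $\mu$ on $Y$ \emph{$\beta$-conformal} if
\begin{equation}\label{eq:conf}
\mu(aZ)=N(a)^{-\beta}\mu(Z)\quad\text{for $a\in S$ and Borel sets }Z\subseteq Y.
\end{equation}
Since $G=S^{-1}S$, the same identity then holds for every $k\in G$ with $kZ\subseteq Y$. The image of $\mu$ in $\Omega$ satisfies \eqref{eq:base}, so Theorem~\ref{thm:bruce} applies to it.

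Let $G_y$ be the stabilizer of $y$. Neshveyev's theorem \cite[Theorem~1.3]{Nesh2} gives a bijection between KMS$_\beta$ states and pairs $(\mu,\{\tau_y\})$. Here $\mu$ is $\beta$-conformal, and $\{\tau_y\}$ is a $\mu$-measurable field of states on the algebras $C^*(G_y)$ that is constant along almost every orbit and satisfies $\tau_y(k)=0$ when $N(k)\neq1$. The state attached to such a pair is
\[
f\mapsto\int_Y\sum_{k\in G_y}f(k,y)\tau_y(k)\,d\mu(y),\qquad f\in C_c(\cG).
\]
If $\mu$ is ergodic, then $G_y$ is almost everywhere equal to a fixed subgroup $G_\mu$, because $G$ is countable and abelian. The next lemma is the analogue of a result on traces in \cite[Section~2]{Nesh2}.

\begin{lemma}\label{lem:extremal}
For $\beta\neq0$, the extremal KMS$_\beta$ states correspond bijectively to the pairs $(\mu,\psi)$, where $\mu$ is an ergodic $\beta$-conformal measure and $\psi\in G_\mu^\vee$. The state attached to $(\mu,\psi)$ is given, for $f\in C(Y)$, by
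\begin{equation}\label{eq:state}
\phi(V_kf)=\begin{cases}\psi(k)\int_Yf\,d\mu&\text{if }k\in G_\mu,\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
If the measure of a KMS$_\beta$ state is not ergodic, then restricting to an invariant set and to its complement decomposes the state non-trivially. Suppose that $\mu$ is ergodic. A $\beta$-conformal measure dominated by a multiple of $\mu$ has invariant density, and so equals $\mu$. Thus the KMS$_\beta$ states with measure $\mu$ form a face. By ergodicity, their fields $\{\tau_y\}$ are essentially constant, and \eqref{eq:conf} gives $G_\mu\subseteq\ker N$. Hence this face is affinely isomorphic to the state space of $C^*(G_\mu)$, whose extreme points are the characters.
\end{proof}

\subsection{The easy cases: parts (i) and (iii)}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (iii)]
A $\beta$-conformal measure satisfies $N(a)^{-\beta}=\mu(aY)\leq1$ for all $a\in S$, so $\beta\geq0$. If $\beta=0$, then $\mu$ is concentrated on
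\[
\bigcap_{a\in S}aY=\{y:L_y=S^{-1}R\}=(S^{-1}M)^\vee.
\]
The KMS$_0$ states are therefore the invariant tracial states of the quotient $C((S^{-1}M)^\vee)\rtimes G\cong C^*(S^{-1}M\rtimes G)$. This proves (i).

Let $\beta>1$. By Theorem~\ref{thm:bruce}, every $\beta$-conformal measure is concentrated on the union of the sets
\[
X_\fa:=\{y:L_y=\fa^{-1}\}=(\fa^{-1}\otimes M)^\vee,\qquad\fa\in\cI_\fm^+.
\]
If $k\in G$ and $k\fa$ is integral, then $k$ maps $X_\fa$ onto $X_{k\fa}$. Moreover, $k\fa=\fa$ exactly when $k\in S^*$. A pair $(\mu,\{\tau_y\})$ is thus determined by its restriction to $X:=\bigsqcup_\fk X_{\fa_\fk}$. This restriction can be any $S^*$-invariant measure with any $S^*$-invariant measurable field of states, subject only to the normalization
\[
\sum_\fk Z_\fk\,\mu(X_{\fa_\fk})=1,\qquad\text{where }Z_\fk:=\sum_{\fa\in\fk\cap\cI_\fm^+}\Big(\frac{N(\fa)}{N(\fa_\fk)}\Big)^{-\beta}<\infty.
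\]
Multiply the measure on $X_{\fa_\fk}$ by $Z_\fk$, and apply Neshveyev's theorem to $S^*\ltimes X$ with the zero cocycle. We get a bijection onto the tracial states of $C(X)\rtimes S^*$, which is the direct sum in (iii). The bijection is affine, since on both sides a state depends linearly and injectively on the family of complex measures $1_{\{ky=y\}}\tau_y(k)\,d\mu(y)$.
\end{proof}

\subsection{Wiener's lemma along prime elements}
For a finite measure $\eta$ on the torus $R^\vee$ and $c\in R$, write $\hat\eta(c):=\int\theta(c)\,d\eta(\theta)$. In this subsection, $Q$ is a set as in Lemma~\ref{lem:primes} and $Q_j:=Q_{1,j}$. Implied constants may depend on $K$ and $Q$.

We use the large sieve in the following form \cite[Theorem~10.1.1]{Ser}. Let $\mathcal B\subseteq\ZZ^n$ lie in a cube of side $\ell$. Suppose that, for each rational prime $p\leq D$, the image of $\mathcal B$ in $(\ZZ/p\ZZ)^n$ has at most $\gamma_pp^n$ elements, where $0<\gamma_p\leq1$. Then
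\begin{equation}\label{eq:sieve}
|\mathcal B|\leq\frac{2^n\max(\ell,D^2)^n}{H(D)},\qquad H(D):=\sum_{\substack{t\leq D\\ t\text{ squarefree}}}\ \prod_{p\mid t}\frac{1-\gamma_p}{\gamma_p}.
\end{equation}
The next bound is classical for the rational primes. We give a proof in the form we need.

\begin{lemma}\label{lem:energy}
The number of solutions of $q_1+q_2=q_3+q_4$ in $Q_j$ is $O(e^{3j}/j^4)$.
\end{lemma}
\begin{proof}
Let $T=e^j$, and let $\mathcal B\subseteq R^3\cong\ZZ^{3d}$ be the set of $(q_1,q_2,q_3)\in Q_j^3$ with $q_1+q_2-q_3\in Q_j$. It lies in a cube of side $O(T^{1/d})$. Take $D=T^{1/(2d)}$. A prime ideal $\fp$ above a rational prime $p\leq D$ has norm at most $T^{1/2}$, so it divides no element of $Q_j$.

In a field with $n$ elements, the equation $t_1+t_2=t_3+t_4$ has $((n-1)^4+n-1)/n$ solutions with every $t_i\neq0$. So the proportion of triples for which $t_1,t_2,t_3$, and $t_1+t_2-t_3$ are all non-zero is
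\[
g(n)=(1-1/n)^4\big(1+(n-1)^{-3}\big),
\]
and $1-4/n\leq g(n)\leq1$. By the Chinese remainder theorem we may take $\gamma_p=\prod_{\fp\mid p}g(N(\fp))$, and then $1-\gamma_p\leq4d/p$. By \eqref{eq:sieve}, it remains to show that $H(D)\gg(\log T)^4$.

Let $2\leq D'\leq D$. Form a random squarefree integer $t$ by including each prime $p\leq D'$ independently with probability $1-\gamma_p$. The expectation of $\log t$ is at most $4d\sum_{p\leq D'}(\log p)/p\leq C_1\log D'$, for a constant $C_1\geq1$. Choose $D'=D^{1/(2C_1)}$. By Markov's inequality, $t\leq D$ with probability at least $1/2$. This probability is at most $H(D)\prod_{p\leq D'}\gamma_p$. Hence
\[
H(D)\geq\frac12\prod_{N(\fp)\leq D'}g(N(\fp))^{-1}\gg\prod_{N(\fp)\leq D'}\Big(1-\frac1{N(\fp)}\Big)^{-4}\geq\Big(\sum_{N(\fa)\leq D'}\frac1{N(\fa)}\Big)^4,
\]
and the right-hand side is $\gg(\log T)^4$.
\end{proof}

\begin{proposition}\label{prop:wiener}
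If $\eta$ is a non-atomic measure on $R^\vee$ of mass at most $1$, then $\Av_{1,j}\hat\eta\to0$ as $j\to\infty$.
\end{proposition}
\begin{proof}
Let $r_j(h)$ be the number of pairs $(q,q')\in Q_j^2$ with $q-q'=h$. It vanishes outside a centred cube $B_j\subseteq R$ with $|B_j|\asymp e^j$. Lemma~\ref{lem:energy} says that $\sum_hr_j(h)^2\ll e^{3j}/j^4$. By \eqref{eq:window} and two applications of the Cauchy--Schwarz inequality,
\begin{align*}
|\Av_{1,j}\hat\eta|^2&\leq\int\Big|\frac1{|Q_j|}\sum_{q\in Q_j}\theta(q)\Big|^2d\eta(\theta)=\frac1{|Q_j|^2}\sum_{h\in B_j}r_j(h)\hat\eta(h)\\
&\ll\frac{j^2}{e^{2j}}\cdot\frac{e^{3j/2}}{j^2}\Big(\sum_{h\in B_j}|\hat\eta(h)|^2\Big)^{1/2}\ll\Big(\frac1{|B_j|}\sum_{h\in B_j}|\hat\eta(h)|^2\Big)^{1/2}.
\end{align*}
The last expression tends to $0$ by the classical Wiener lemma.
\end{proof}

\subsection{The supercritical range: the parameterization in part (ii)}
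Throughout this subsection, $\beta\in(0,1]$. The following inequality is the point at which Theorem~\ref{thm:bruce} is combined with the primes of Lemma~\ref{lem:primes}.

\begin{lemma}\label{lem:bessel}
Let $\mu$ be $\beta$-conformal, and let $Q$ be as in Lemma~\ref{lem:primes}. For every bounded Borel function $g$ on $Y$,
\[
\sum_{q\in Q}\frac1{N(q)}\Big|\int_Yg(qy)\,d\mu(y)-\int_Yg\,d\mu\Big|^2\leq\int_Y|g|^2\,d\mu.
\]
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:bruce}, the sets $qY$ are independent events of probability $N(q)^{-\beta}$. So the functions $h_q:=N(q)^{\beta/2}(1_{qY}-N(q)^{-\beta})$ are pairwise orthogonal in $L^2(\mu)$ and have norm at most $1$. By \eqref{eq:conf},
\[
\langle g,h_q\rangle=N(q)^{-\beta/2}\Big(\int_Yg(qy)\,d\mu(y)-\int_Yg\,d\mu\Big).
\]
Now apply Bessel's inequality and use that $N(q)^{-1}\leq N(q)^{-\beta}$.
\end{proof}

We next attach an invariant set and a measure to each $\alpha\in\Lambda$. For $y\in Y$, let
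\[
M(y):=\{z\in M:\text{the character $y(\cdot,z)$ of $R$ has finite order}\}.
\]
Any two fractional ideals are commensurable. So if $y(\cdot,z)$ has finite order on one fractional ideal contained in $L_y$, then it has finite order on all of them. It follows that $M(y)$ is a saturated submodule and that $M(ky)=M(y)$ for $k\in G\cap L_y$.

Fix $\alpha=(M_0,Wx)$. For $s\in\bar S$, put $L_s:=\{r\in K:rs\in\hat R\}$. We say that $s$ \emph{represents} $y\in Y$ if
\[
L_y=L_s\quad\text{and}\quad y(r,z)=x(rsz)\text{ for all }r\in L_s,\ z\in M_0.
\]
This is a closed relation on $\bar S\times Y$. If $s$ represents $y$, then $v(s)=\omega(y)$, and $ks$ represents $ky$ for every $k\in G\cap L_y$. Let $Y_\alpha$ be the set of points $y$ such that $\omega_\fp(y)<\infty$ for all $\fp$, $M(y)=M_0$, and some $s\in\bar S$ represents $y$. This is an invariant Borel set, and it depends on $x$ only through $Wx$.

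\begin{lemma}\label{lem:strata}
The sets $Y_\alpha$, $\alpha\in\Lambda$, are pairwise disjoint, and $G_y=S_\alpha^*$ for all $y\in Y_\alpha$.
\end{lemma}
\begin{proof}
Let $y\in Y_\alpha$ be represented by $s$. The closure of $sL_s$ is a closed ideal of $\hat R$. For each $\fp$ it contains an element that is a unit at $\fp$, because $\fp^{-v_\fp(s)}\subseteq L_s$. So $sL_s$ is dense in $\hat R$, and $y$ and $s$ together determine $x$. Since $y$ determines $M_0$ and the orbit $Ws$, it determines $\alpha$.

If $ky=y$, then $v(k)=0$, so $k\in S^*$. If also $k\neq1$, then $y(c,(k-1)z)=1$ for all $c\in R$ and $z\in M$. This gives $(k-1)M\subseteq M_0$, and hence $M_0=M$. When $M_0=M$, density of $sL_s$ shows that an element $u\in S^*$ fixes $y$ if and only if $ux=x$.
\end{proof}

By flatness, $L_s\otimes M_0$ is a subgroup of $L_s\otimes M$. The points represented by $s$ therefore form a coset of its annihilator in $(L_s\otimes M)^\vee$. Let $\kappa_s$ be the Haar probability measure on this coset. If $\fa^{-1}\subseteq L_s$, then $\fa^{-1}\otimes(M/M_0)\to L_s\otimes(M/M_0)$ is injective, since $M/M_0$ is flat. Consequently,
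\[
\int e_{\fa,\xi}\,d\kappa_s=\begin{cases}x(s\xi)&\text{if $s\in\fa\hat R$ and }\xi\in\fa^{-1}\otimes M_0,\\0&\text{otherwise,}\end{cases}
\]
where $x(s\xi):=\prod_ix((sr_i)z_i)$ for $\xi=\sum_ir_i\otimes z_i$. In particular, $\kappa_s$ depends continuously on $s$. Define $\mu_{\beta,\alpha}:=\int_{\bar S}\kappa_s\,dm_\beta(s)$, so that
\begin{equation}\label{eq:moments}
\int_Ye_{\fa,\xi}\,d\mu_{\beta,\alpha}=\begin{cases}\int_{\bar S\cap\fa\hat R}x(s\xi)\,dm_\beta(s)&\text{if }\xi\in\fa^{-1}\otimes M_0,\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop:unique}
The measure $\mu_{\beta,\alpha}$ is the unique $\beta$-conformal measure concentrated on $Y_\alpha$. In particular, it is ergodic.
\end{proposition}
\begin{proof}
For $a\in S$ we have $\kappa_{as}=a_*\kappa_s$, and $\kappa_s(aY)=0$ unless $s\in a\bar S$. Together with the scaling property of $m_\beta$, this shows that $\mu_{\beta,\alpha}$ is $\beta$-conformal. If $z\notin M_0$, then $nz\notin M_0$ for all integers $n\neq0$. So \eqref{eq:moments} shows that $y(1,z)$ is uniformly distributed on $\TT$, and hence $z\notin M(y)$ almost surely. The other conditions defining $Y_\alpha$ hold almost surely by construction.

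Now let $\mu$ be any $\beta$-conformal measure concentrated on $Y_\alpha$. We show that $\mu$ satisfies \eqref{eq:moments}. Fix $\fa$ and $\xi=\sum_ir_i\otimes z_i\in\fa^{-1}\otimes M$.

\emph{Case 1: $\xi\notin\fa^{-1}\otimes M_0$.} For $y$ with $\fa^{-1}\subseteq L_y$, define $\theta_y\in R^\vee$ by $\theta_y(c):=e_{\fa,c\xi}(y)$. Let $\eta$ be the image under $y\mapsto\theta_y$ of the restriction of $\mu$ to the set of these $y$. Then $\hat\eta(c)=\int e_{\fa,c\xi}\,d\mu$.

We claim that $\theta_y$ has infinite order if $y\in Y_\alpha$. For $t\in\fa$, put $z(t):=\sum_i(tr_i)z_i\in M$. Then $y(c,z(t))=\theta_y(ct)$ for $c\in R$. If $\theta_y$ had finite order, every $z(t)$ would lie in $M(y)=M_0$. Writing $1=\sum_lt_lt_l'$ with $t_l\in\fa$ and $t_l'\in\fa^{-1}$, we would get $\xi=\sum_lt_l'\otimes z(t_l)\in\fa^{-1}\otimes M_0$. This proves the claim.

Let $Q=Q(1,\fa)$, and write $q\theta:=\theta(q\,\cdot)$. For $q\in Q$, \eqref{eq:shift} gives $\theta_{qy}=q\theta_y$. Hence $\eta(\{q\theta\})\geq N(q)^{-\beta}\eta(\{\theta\})$ for every $\theta\in R^\vee$. If $\theta$ has infinite order, it is non-trivial on every non-zero ideal, so the characters $q\theta$ are pairwise distinct. As $\sum_QN(q)^{-\beta}=\infty$ and $\eta$ is finite, such a $\theta$ is not an atom. By the claim, $\eta$ has no atoms at all.

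Applying Lemma~\ref{lem:bessel} to $e_{\fa,\xi}$ gives $\sum_QN(q)^{-1}|\hat\eta(q)-\hat\eta(1)|^2<\infty$. By \eqref{eq:sum}, the means $\Av_{1,j}\hat\eta$ converge to $\hat\eta(1)$ along a subsequence. Proposition~\ref{prop:wiener} now gives $\int e_{\fa,\xi}\,d\mu=\hat\eta(1)=0$.

\emph{Case 2: $\xi\in\fa^{-1}\otimes M_0$.} We may assume that all $z_i$ lie in $M_0$. Choose a non-zero ideal $\fn\subseteq\fa$ such that $x$ is trivial on every $\fn z_i$. For $s\in\fa\hat R$ and $c\in\hat R$, the number $x(cs\xi)$ then depends only on $s$ and the class of $c$ modulo $\fn\hat R$. Let $w\in W$ and $q\in Q(w,\fn)$. If $y\in Y_\alpha$ is represented by $s$, then
\begin{equation}\label{eq:periodic}
e_{\fa,\xi}(qy)=e_{\fa,q\xi}(y)=\begin{cases}x(ws\xi)&\text{if }s\in\fa\hat R,\\0&\text{otherwise.}\end{cases}
\end{equation}
The right-hand side does not depend on $q$. Denote it by $g_w(y)$. Since $\sum_{Q(w,\fn)}N(q)^{-1}=\infty$, Lemma~\ref{lem:bessel} forces $\int e_{\fa,\xi}\,d\mu=\int g_w\,d\mu$.

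Average this identity over $w\in W$. The average of $g_w(y)$ depends only on the orbit $Ws=W\varpi^{\omega(y)}$, and $\omega(y)$ has distribution $\nu_\beta$. By the definition of $m_\beta$, we obtain $\int e_{\fa,\xi}\,d\mu=\int_{\bar S\cap\fa\hat R}x(s\xi)\,dm_\beta(s)$.

Thus $\mu=\mu_{\beta,\alpha}$. Ergodicity follows, because the normalized restriction of $\mu_{\beta,\alpha}$ to an invariant set of positive measure is again $\beta$-conformal and concentrated on $Y_\alpha$.
\end{proof}

\begin{proposition}\label{prop:exhaust}
Every ergodic $\beta$-conformal measure $\mu$ is concentrated on some $Y_\alpha$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm:bruce}, almost every $y$ has $\omega_\fp(y)<\infty$ for all $\fp$. Since $M$ is countable and $y\mapsto M(y)$ is Borel and invariant, $M(y)$ is almost everywhere equal to a fixed saturated submodule $M_0$. We consider only points $y$ with these two properties.

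Let $z\in M_0$. If $\fa^{-1}\subseteq L_y$, then $y(\cdot,z)$ has finite order on $\fa^{-1}$, so it extends continuously to $\fa^{-1}\hat R$. These extensions are compatible, and we keep the same notation for them. For every non-zero prime ideal $\fp$ of $R$, view $K_\fp$ as an additive subgroup of the finite adeles, and define a character of $R_\fp$ by
\[
\chi_{y,z,\fp}(c):=y\big(\varpi_\fp^{-\omega_\fp(y)}c,\,z\big).
\]
Its values are Borel functions of $y$. For $k\in G\cap L_y$, put $w_k:=k\varpi^{-v(k)}\in W$. Then
\begin{equation}\label{eq:local}
\chi_{ky,z,\fp}(c)=\chi_{y,z,\fp}(w_kc).
\end{equation}
So the set of $\fp$ for which $\chi_{y,z,\fp}$ is non-trivial is constant along orbits. It is therefore almost everywhere equal to a fixed set $\Sigma_z$.

We claim that $\Sigma_z$ is finite. The continuous character $y(\cdot,z)$ of $\hat R$ has only finitely many non-trivial local components, and its component at $\fp$ is $\chi_{y,z,\fp}$ whenever $\omega_\fp(y)=0$. Hence, for almost every $y$, all but finitely many $\fp\in\Sigma_z$ satisfy $\omega_\fp(y)\geq1$. These events are independent and have probability at most $2^{-\beta}$. This is possible only if $\Sigma_z$ is finite.

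For almost every $y$ we may therefore define a character $x_y$ of $M_0$ by $x_y(z):=\prod_\fp\chi_{y,z,\fp}(1)$. For $c\in R$ we have $x_y(cz)=\prod_{\fp\in\Sigma_z}\chi_{y,z,\fp}(c)$. So $x_y$ is locally finite, and the same formula holds for $c\in\hat R$. Taking $c=r\varpi^{\omega(y)}$, we find that
\begin{equation}\label{eq:rep}
y(r,z)=x_y(r\varpi^{\omega(y)}z)\quad\text{for }r\in L_y,\ z\in M_0.
\end{equation}
By \eqref{eq:local}, $x_{ky}=w_kx_y$.

A finitely generated submodule $M'\subseteq M_0$ has only countably many locally finite characters. By ergodicity, the $W$-orbit of $x_y|_{M'}$ is thus almost everywhere constant. There are countably many such $M'$. So we can take $x=x_{y_0}$, for a suitable $y_0$, such that for almost every $y$ all the closed sets $\{w\in W:wx=x_y\text{ on }M'\}$ are non-empty. By compactness they have a common point $w$. Then \eqref{eq:rep} says that $w\varpi^{\omega(y)}$ represents $y$, and so $y\in Y_{(M_0,Wx)}$.
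\end{proof}

\begin{proof}[Proof of the parameterization in Theorem~\ref{thm:main}(ii)]
By Lemma~\ref{lem:strata} and Propositions~\ref{prop:unique} and~\ref{prop:exhaust}, the map $\alpha\mapsto\mu_{\beta,\alpha}$ is a bijection from $\Lambda$ onto the set of ergodic $\beta$-conformal measures, and $G_{\mu_{\beta,\alpha}}=S_\alpha^*$. Let $\phi_{\beta,\alpha,\psi}$ be the state attached to $(\mu_{\beta,\alpha},\psi)$ by Lemma~\ref{lem:extremal}. Its value at $\lambda_{(a,z)}=V_ae_{R,z}$ is read off from \eqref{eq:state} and \eqref{eq:moments}.
\end{proof}

\section{Type III$_1$ factors and primes with prescribed norm ratio}\label{sec:type}

Fix $\beta\in(0,1]$ and $\alpha=(M_0,Wx)\in\Lambda$, and write $\mu=\mu_{\beta,\alpha}$. Let $\tilde\mu$ be the extension of $\mu$ to $\tilde Y$ with $\tilde\mu(kZ)=N(k)^{-\beta}\tilde\mu(Z)$ for all $k\in G$. The following theorem completes the proof of Theorem~\ref{thm:main}.

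\begin{theorem}\label{thm:type}
For every $\psi\in(S_\alpha^*)^\vee$, the GNS representation of $\phi_{\beta,\alpha,\psi}$ generates the injective factor of type III$_1$ with separable predual.
\end{theorem}

The main step is an ergodicity statement.

\begin{proposition}\label{prop:maharam}
The action $k(y,t)=(ky,t+\log N(k))$ of $G$ on $\tilde Y\times\RR$ is ergodic for the product of $\tilde\mu$ and Lebesgue measure.
\end{proposition}
\begin{proof}
Let $f$ be an invariant Borel function with $|f|\leq1$. The convolutions of $f$ in the variable $t$ with smooth compactly supported probability densities are invariant, and they approximate $f$ in the weak$^*$ topology. So we may assume that $f(y,\cdot)$ is $C$-Lipschitz, with $C$ independent of $y$, and that
\[
f(ay,t)=f(y,t-\log N(a))\quad\text{for almost every $y$ and all }t\in\RR,\ a\in S.
\]
For $g\in L^2(Y,\mu)$, put $I(t,g):=\int_Yf(y,t)g(y)\,d\mu(y)$. We will show that $I(t,e)$ is independent of $t$ for each function $e=e_{\fa,\xi}$.

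Let $\fn\subseteq\fa$ be a non-zero ideal, to be chosen below, and let $Q=Q(1,\fn)$. Write $e^q:=e_{\fa,q\xi}$. By \eqref{eq:shift} and Lemma~\ref{lem:bessel} applied to $f(\cdot,t)e$,
\[
\sum_{q\in Q}\frac{F_t(q)^2}{N(q)}\leq1,\qquad\text{where }F_t(q):=\big|I(t-\log N(q),e^q)-I(t,e)\big|.
\]
Fix $\delta>0$. Put $\Delta_j(t):=\Av_{\delta,j}F_t$, and let $\bar e_j$ be the mean of the functions $e^q$ over $q\in Q_{\delta,j}$. Then \eqref{eq:sum} and the Lipschitz bound give, for every $t$,
\begin{equation}\label{eq:typeest}
\sum_j\frac{\Delta_j(t)^2}{j}<\infty\qquad\text{and}\qquad|I(t-j\delta,\bar e_j)-I(t,e)|\leq\Delta_j(t)+C\delta.
\end{equation}

Suppose that $\xi\notin\fa^{-1}\otimes M_0$, and take $\fn=\fa$. The module $\fa^{-1}\otimes(M/M_0)$ is torsion-free, so $(q-q')\xi\notin\fa^{-1}\otimes M_0$ for $q\neq q'$. By \eqref{eq:moments}, the functions $e^q$ are pairwise orthogonal. Hence $\|\bar e_j\|_2\leq|Q_{\delta,j}|^{-1/2}\to0$. Letting $j\to\infty$ along a subsequence on which $\Delta_j(t)\to0$, we get $|I(t,e)|\leq C\delta$. Since $\delta$ is arbitrary, $I(t,e)=0$.

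Suppose instead that $\xi\in\fa^{-1}\otimes M_0$. Choose $\fn$ as in Case~2 of the proof of Proposition~\ref{prop:unique}. By \eqref{eq:periodic} with $w=1$, we have $e^q=e$ almost everywhere, so $\bar e_j=e$. Given $t<t'$ and an integer $l\geq1$, take $\delta=(t'-t)/l$. Then $t-j\delta=t'-(j+l)\delta$, and \eqref{eq:typeest} yields
\[
|I(t,e)-I(t',e)|\leq\Delta_j(t)+\Delta_{j+l}(t')+2C\delta.
\]
The series $\sum_j(\Delta_j(t)^2+\Delta_{j+l}(t')^2)/j$ converges, so the first two terms on the right tend to $0$ along a common subsequence. Letting $l\to\infty$ afterwards, we obtain $I(t,e)=I(t',e)$.

The functions $e_{\fa,\xi}$ span a dense subspace of $L^2(Y,\mu)$. So $f(\cdot,t)$ is independent of $t$ as an element of this space. It is then invariant, and hence constant by ergodicity of $\mu$. As $\tilde Y=GY$, the function $f$ is essentially constant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:type}]
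By Lemma~\ref{lem:strata} and Proposition~\ref{prop:unique}, the group $G/S_\alpha^*$ acts essentially freely and ergodically on $(\tilde Y,\tilde\mu)$. So $\mathcal M:=L^\infty(\tilde Y,\tilde\mu)\rtimes(G/S_\alpha^*)$ is a factor. It has separable predual, and it is injective because the group is abelian. Its flow of weights is the translation flow on the invariant functions for the action $k(y,t)=(ky,t+\beta\log N(k))$, see \cite[Theorem~XIII.2.23]{Tak}. After rescaling $t$, Proposition~\ref{prop:maharam} shows that this flow is trivial. Thus $\mathcal M$ is of type III$_1$.

To compare $\mathcal M$ with the GNS representation, we argue as in \cite[Section~2]{Nesh2} and \cite[Section~6]{Bru2}. Extend $\psi$ to a character $\tilde\psi$ of $G$. The formula $fu_k\mapsto\tilde\psi(k)fu_{kS_\alpha^*}$ defines a $*$-homomorphism $C_0(\tilde Y)\rtimes G\to\mathcal M$. It maps $C^*(\cG)$ onto a weakly dense subalgebra of $1_Y\mathcal M1_Y$. By \eqref{eq:state}, the faithful normal state on $1_Y\mathcal M1_Y$ defined by $\mu$ pulls back to $\phi_{\beta,\alpha,\psi}$. So the GNS representation generates a copy of $1_Y\mathcal M1_Y\cong\mathcal M$. The injective factor of type III$_1$ with separable predual is unique by \cite{Con,Haa}.
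\end{proof}

\section{The full $ax+b$-semigroup}\label{sec:ring}

The \emph{conductor} of a finite order character of $R$ is the largest ideal in its kernel. For a non-zero ideal $\fc\subseteq R$ and $\beta\in(0,1]$, put
\[
h_\beta(\fc):=N(\fc)^{-\beta}\prod_{\fp\mid\fc}\frac{1-N(\fp)^{\beta-1}}{1-N(\fp)^{-1}},
\]
so that $0\leq h_\beta(\fc)\leq N(\fc)^{-\beta}$. If $\fm_0=R$ and $\theta$ is a character of conductor $\fc$, extended continuously to $\hat R$, then
\begin{equation}\label{eq:gauss}
\int_{\hat R}\theta\,dm_\beta=h_\beta(\fc).
\end{equation}
Indeed, both sides are products of local factors. A character of $R_\fp$ of conductor $\fp^n$, $n\geq1$, has mean $1$ on $\varpi_\fp^iR_\fp^*$ if $i\geq n$, mean $-1/(N(\fp)-1)$ if $i=n-1$, and mean $0$ if $i<n-1$. The local factor on the left is therefore
\[
N(\fp)^{-n\beta}-N(\fp)^{-(n-1)\beta}\,\frac{1-N(\fp)^{-\beta}}{N(\fp)-1}=h_\beta(\fp^n).
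\]

Now take $\fm$ and $\Gamma$ trivial and $M=R$. Let $R^*_\fn$ be the group of units congruent to $1$ modulo $\fn$.

\begin{theorem}\label{thm:ring}
Let $\beta\in(0,1]$. The extremal KMS$_\beta$ states on the right regular C*-algebra of $R\rtimes R^\times$ are the following, and they are pairwise distinct.
\begin{enumerate}[\upshape(i)]
\item For each non-zero ideal $\fn$ and each $\psi\in(R_\fn^*)^\vee$, a state $\phi_{\beta,\fn,\psi}$ with
\[
\phi_{\beta,\fn,\psi}(\lambda_{(a,z)})=\begin{cases}\psi(a)\,h_\beta\big(\fn(\fn+zR)^{-1}\big)&\text{if }a\in R_\fn^*,\\0&\text{otherwise.}\end{cases}
\]
\item A state $\phi_{\beta,\infty}$ that vanishes on $\lambda_{(a,z)}$ for all $(a,z)\neq(1,0)$.
\end{enumerate}
All of them are of type III$_1$. The KMS$_\beta$ simplex is affinely homeomorphic to the simplex of probability measures on the one-point compactification of $\bigsqcup_{\fn\neq0}(R_\fn^*)^\vee$.
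\end{theorem}
\begin{proof}
The saturated submodules of $R$ are $0$ and $R$. The first gives $\phi_{\beta,\infty}$. For the second, the locally finite characters are those of finite order. The characters of conductor $\fn$ are the generators of the free rank one $R/\fn$-module $(R/\fn)^\vee$. So they form a single orbit under $W=\hat R^*$, and their stabilizer in $R^*$ is $R_\fn^*$. The list and the formulas now follow from Theorem~\ref{thm:main}(ii) and \eqref{eq:gauss}.

By \eqref{eq:state}, the map $\psi\mapsto\phi_{\beta,\fn,\psi}$ is continuous. We claim that $\phi_{\beta,\fn,\psi}\to\phi_{\beta,\infty}$ as $N(\fn)\to\infty$, uniformly in $\psi$. It suffices to test this on the elements $V_ke_{\fa,\xi}$, where now $\xi\in\fa^{-1}$. If $k\neq1$, then $k\in R_\fn^*$ for only finitely many $\fn$, and for all other $\fn$ both states vanish on $V_ke_{\fa,\xi}$. If $k=1$ and $\xi=0$, both take the value $N(\fa)^{-\beta}$. If $k=1$ and $\xi\neq0$, then $\phi_{\beta,\infty}(e_{\fa,\xi})=0$. In this case, substituting $s=\varpi^{v(\fa)}s'$ in \eqref{eq:moments} gives
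\[
0\leq\phi_{\beta,\fn,\psi}(e_{\fa,\xi})=N(\fa)^{-\beta}h_\beta\big(\fn(\fn+\xi\fa)^{-1}\big)\leq N(\xi)^\beta N(\fn)^{-\beta}.
\]
This proves the claim.

We thus have a continuous bijection from the one-point compactification onto the extreme boundary, and it is a homeomorphism by compactness. A Choquet simplex with closed extreme boundary is the simplex of probability measures on that boundary.
\end{proof}

\section{Subconformal measures on compact abelian groups}\label{sec:groups}

Let $X$ be a compact metrizable abelian group, with dual group $M$. Let $T_n$ denote push-forward of measures under multiplication by $n$ on $X$. Following the terminology of \cite{LS} for the circle, we call a probability measure $\eta$ on $X$ \emph{$\beta$-subconformal} if
\[
\eta_F:=\prod_{p\in F}(1-p^{-\beta}T_p)\,\eta\geq0\quad\text{for every finite set $F$ of rational primes.}
\]
Positivity conditions of this kind were related to KMS states in \cite{ALN}. A closed subgroup of $X$ is \emph{monothetic} if it has a dense cyclic subgroup. We write $h_\beta(n):=h_\beta(n\ZZ)$ and $h_\beta(\infty):=0$.

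\begin{theorem}\label{thm:groups}
Let $\beta\in(0,1]$. The $\beta$-subconformal measures on $X$ form a Choquet simplex. Its extreme points are in bijection with the closed monothetic subgroups $H\subseteq X$, and the measure $\eta_{\beta,H}$ attached to $H$ is given by
\[
\hat\eta_{\beta,H}(z)=h_\beta\big(\text{order of }z|_H\big),\qquad z\in M.
\]
In particular, the extremal $1$-subconformal measures are exactly the Haar measures of the closed monothetic subgroups of $X$.
\end{theorem}
\begin{proof}
Take $K=\QQ$, let $\fm$ be the real place, and let $\Gamma$ be trivial. Then $S=\NN^\times$, $S^*=\{1\}$, and $W=\hat\ZZ^*$. Almost every stabilizer is trivial, so the KMS$_\beta$ simplex is the set of $\beta$-conformal measures on $Y$.

For such a measure $\mu$, let $\eta$ be its image under the map $Y\to X$, $y\mapsto y(1,\cdot)$. We show that $\mu\mapsto\eta$ is a bijection onto the $\beta$-subconformal measures. (For the circle, this is \cite[Theorem~1.6]{LS}.) The image of $\mu|_{aY}$ is $a^{-\beta}T_a\eta$. By inclusion-exclusion, $\eta_F$ is the image of the restriction of $\mu$ to $Y\setminus\bigcup_{p\in F}pY$, and so $\eta_F\geq0$. Moreover,
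\begin{equation}\label{eq:circle}
\int_Ye_{a\ZZ,\,a^{-1}\otimes z}\,d\mu=a^{-\beta}\hat\eta(z)\quad\text{for }a\in\NN^\times,\ z\in M,
\end{equation}
so $\eta$ determines $\mu$.

Conversely, let $\eta$ be $\beta$-subconformal. View $\eta_F$ as a measure on $Y$ via $x\mapsto y_x$, and let $\NN_F$ be the monoid generated by $F$. Put $\mu_F:=\sum_{b\in\NN_F}b^{-\beta}b_*\eta_F$. Since $\sum_{b\in\NN_F}b^{-\beta}T_b\eta_F=\eta$, this is a probability measure satisfying \eqref{eq:conf} and \eqref{eq:circle} for all $a\in\NN_F$. As $F$ increases, the measures $\mu_F$ therefore converge weak$^*$ to a measure $\mu$ satisfying \eqref{eq:circle} for all $a$. The sets $aY$ are clopen, so $\mu$ is $\beta$-conformal.

The map $\mu\mapsto\eta$ is continuous and affine, so it remains to identify $\Lambda$. A locally finite character of $M_0$ is a homomorphism into the group of roots of unity, which we identify with $\QQ/\ZZ$. Two such homomorphisms have the same kernel if and only if they lie in the same $\hat\ZZ^*$-orbit. If $M_0$ is saturated, then $M_0/\ker x$ is the torsion subgroup of $M/\ker x$. Thus $(M_0,Wx)\mapsto\ker x$ is a bijection from $\Lambda$ onto the set of subgroups $M_1\subseteq M$ for which the torsion subgroup of $M/M_1$ embeds in $\QQ/\ZZ$. As $M/M_1$ is countable, this condition says that $M/M_1$ embeds in $\TT$. Equivalently, its dual $H=M_1^\perp$ is monothetic.

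The formula for $\hat\eta_{\beta,H}$ follows from \eqref{eq:moments} and \eqref{eq:gauss}. Finally, $h_1(1)=1$ and $h_1(n)=0$ for $n>1$, so $\eta_{1,H}$ is the Haar measure of $H$.
\end{proof}

\end{document}
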